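# The molecular-Higgs transition line of three-dimensional noncompact lattice Abelian Higgs models and its inverted XY limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the topological transitions between the molecular (M) and Higgs (H) phases of the three-dimensional lattice Abelian Higgs (LAH) model, in which $N$ complex scalars with hopping parameter $J$ are coupled to a noncompact gauge field with inverse coupling $\kappa$. Simulations for five values of $N$ have assigned these transitions to the inverted XY (IXY) universality class. We prove bounds that tie the LAH model to the IXY model for every $N$. The LAH model has a massless photon and no charged condensate whenever this holds for the IXY model at the same $\kappa$. Conversely, for every $\kappa$ above the IXY critical value, it shows the Meissner effect and condensation of the Dirac-dressed scalar field once $J\ge1$ and $NJ$ is large. The same holds for large $N$ at any $J$ above the spherical critical point. This establishes both phases for all $N\ge2$. Given the accepted properties of the XY model, it also places the MH line within $O(1/NJ)$ of the IXY point, confirms the conjectured straight MH line at $N=\infty$, and yields the IXY exponents for lattice sizes $L^{1/\nu}\ll NJ$.

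## I. Introduction

Three-dimensional scalar electrodynamics describes superconducting transitions [1,2] and deconfined quantum criticality [3]. Its noncompact lattice version with $N\ge2$ scalars is believed to have three phases [4,5]. The $SU(N)$ symmetry is unbroken in the Coulomb phase and broken in the M and H phases. The photon is massless in the M phase, while in the H phase magnetic fields are screened and a dressed charged operator condenses.

Bonati, Pelissetto and Vicari [6] simulated the model for $N=1,2,4,10,25$. They found $N$-independent IXY behavior along the MH line, as anticipated in Ref. [4], with $\eta_A=1$ and $\eta_z=-0.74(4)$. They also proposed that the line ends at the IXY point for $J\to\infty$ and becomes straight for $N\to\infty$. The later review [7] rests on this evidence.

The rigorous constructions of the Higgs phase by Kennedy and King [8] and by Borgs and Nill [9] concern $N=1$. We know of no proof that this phase exists for $N\ge2$, where Goldstone bosons are present.

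In this paper we compare the LAH and IXY models analytically, for all $N$. We show that the gauge and charged correlations lie between those of the IXY model and those of a slightly weaker IXY model with rare defects. We then prove that sufficiently rare defects preserve the Higgs phase, arbitrarily close to the IXY critical point. We do not prove that the transition is continuous at fixed finite $N$ and $J$.

The proofs build on several known tools:

- Gaussian domination [10], which we apply with a rescaling in place of the usual shift.
- The inequalities of Regev and Stephens-Davidowitz [11], and the representation of the XY weight as a mixture of Villain weights. Both were used for spin models in Ref. [12].
- Path reversal in a loop representation, as in Ref. [13].
- The tree embeddings of Ref. [14].

The paper is organized as follows. Sec. II defines the model and Sec. III states the results. Sec. IV controls the scalar field, Sec. V derives the comparison with the IXY model, and Sec. VI analyzes the flux loops. Sec. VII discusses the critical behavior and Sec. VIII concludes.

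## II. The noncompact lattice Abelian Higgs model

### A. Definition

We consider a periodic cubic lattice of even size $L$ and volume $V=L^3$. Each site carries a unit vector $z_x\in\mathbb C^N$, and each link $b=(x,y)$ a real field $A_b$. We write $d$ for the lattice exterior derivative, $d^\dagger$ for its adjoint, and $(\cdot,\cdot)$, $|\cdot|$ for the Euclidean product and norm of fields. The Boltzmann weight is $e^{-H}$, with

$$H=\frac\kappa2|dA|^2-\beta\sum_b{\rm Re}\,(e^{iA_b}\bar z_x\cdot z_y)-h\sum_x|z^1_x|^2,\qquad\beta=2NJ.\tag{1}$$

The field $h\ge0$ selects the direction of the $SU(N)$ breaking, and is removed after $L\to\infty$.

We identify gauge fields that differ by an element of $\mathcal N=\{A:\ A_b\in2\pi\mathbb Z,\ dA=0\}$. This makes the partition function finite, and replaces the $C^*$ boundary conditions of Ref. [6].

Lattice distances are taken in the maximum norm. Unless stated otherwise, $c$ and $C$ are positive numerical constants that may change from line to line.

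### B. Observables

Let $\mathcal T$ be the space of transverse link fields, that is, the range of $d^\dagger$ on plaquette fields. For $f\in\mathcal T$ we set

$$\|f\|^2=(f,(-\Delta)^{-1}f),\qquad |f|^2/12\le\|f\|^2\le L^2|f|^2.\tag{2}$$

Let $\gamma$ be the unit current on a shortest path from $x$ to $y$, let $\gamma^T$ be its projection on $\mathcal T$, and put $E=\gamma-\gamma^T$. We study the gauge-invariant correlations

$$S(f)=\langle(f,A)^2\rangle\quad(f\in\mathcal T),\qquad G(x,y)=\langle\bar z_x\cdot z_y\,e^{i(E,A)}\rangle.\tag{3}$$

The quadratic form $S$ is the Lorenz-gauge photon propagator. The field $E$ is the Coulomb field of two opposite charges plus the constant $(y-x)/V$, so $G$ is the Dirac-dressed correlator of Refs. [6,8]. Standard Green-function estimates give

$$|E_b|\le C(1+d_b)^{-2},\qquad|E|\le C,\tag{4}$$

where $d_b$ is the distance from $\{x,y\}$.

We call the model *Coulombic* if, for $L\to\infty$, $S(f)\ge c_1\|f\|^2$ for all $f$ and $G$ vanishes at large distances. We say that it is in a *Higgs phase* if, for all large $L$, $S(f)\le C_1|f|^2$ and $G(x,y)\ge c_1$ for all $f,x,y$. The positive constants $c_1,C_1$ may depend on the couplings.

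Finally, let $\bar P^{aa'}=V^{-1}\sum_x\bar z_x^az_x^{a'}$. The $SU(N)$ symmetry is broken if $\liminf_L\langle{\rm tr}\bar P^2\rangle>1/N$ at $h=0$.

### C. The IXY model

The IXY model has $A_b\in2\pi\mathbb Z$ and weight $e^{-\kappa|dA|^2/2}$. We denote its correlations by $S^{IXY}_\kappa$ and $G^{IXY}_\kappa=\langle e^{i(E,A)}\rangle$. It is dual [2,15] to the Villain model with link weight

$$\mathcal V(\theta)=\sum_{k\in\mathbb Z}e^{-2\pi^2\kappa k^2+ik\theta}.\tag{5}$$

Let $M_\ell(\kappa)=\langle\cos\theta_0\rangle$ be the Villain magnetization at the center of a cube of radius $\ell$, with $\theta=0$ on the boundary. As usual [16], the critical point $\kappa_{IXY}$ is the infimum of the $\kappa$ for which $M_\ell$ decays exponentially. It is finite and positive [17]; numerically $\kappa_{IXY}=0.076051(2)$ [18].

For $\kappa>\kappa_{IXY}$ we define the finite-size correlation length

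$$\ell(\kappa)=\min\{\ell\ge2:\ \ell^6M_\ell(\kappa)\le\epsilon_0\},\tag{6}$$

where $\epsilon_0$ is a numerical constant fixed in Sec. VI B. Both $M_\ell$ and $\ell(\kappa)$ are nonincreasing in $\kappa$, by (G3) below.

## III. The phase diagram

### A. Main results

**Theorem 1.** For all $N$, $J$, $\kappa>0$, $h$ and $L$,

$$S(f)\ge S^{IXY}_\kappa(f),\qquad0\le G(x,y)\le G^{IXY}_\kappa(x,y).\tag{7}$$

There is $\kappa_0>0$ such that the IXY model, and hence every LAH model, is Coulombic for $\kappa\le\kappa_0$.

**Theorem 2.** Suppose that $\langle{\rm tr}\bar P^2\rangle\ge m>0$ at $h=0$ for all large $L$, and define $\kappa'$ by

$$\frac1{\kappa'}=\frac1\kappa+\frac{192}{mNJ}.\tag{8}$$

There is a numerical constant $C$ such that, if

$$\kappa'>\kappa_{IXY},\qquad m^2NJ\ge C\ln\ell(\kappa'),\tag{9}$$

then the model is in a Higgs phase for every $h>0$, with $c_1,C_1$ independent of $h$.

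The following proposition supplies $m$. Let $\hat p^2=\sum_\mu4\sin^2(p_\mu/2)$, let $\int_p$ denote the Brillouin-zone average, and let $W=\int_p\hat p^{-2}=0.252731\ldots$ be the spherical critical coupling.

**Proposition.** Let $h=0$ and $\kappa>0$.

(i) For all $N$ and $J$,

$$\liminf_L\langle{\rm tr}\bar P^2\rangle\ge1-(1-N^{-2})\,W\,\frac{1+2J}{J^2}.\tag{10}$$

(ii) For $J>W$, $\ \liminf_N\liminf_L\langle{\rm tr}\bar P^2\rangle\ge(1-W/J)^2$.

Thus $m=0.24$ is allowed for all $N$ when $J\ge1$, and $SU(N)$ is broken for all $N\ge2$ when $J\ge1.11$. On finite lattices we also obtain a converse of Eq. (7).

**Theorem 3.** Let $J\ge1$, $NJ\ge C$, $C\le L\le e^{cNJ}$ and $hV\ge CNJ$. With $m=0.24$ in Eq. (8),

$$S(f)\le S^{IXY}_{\kappa'}(f)+\frac{C(1+1/\kappa')}{NJ}|f|^2,\qquad G\ge0.03\,G^{IXY}_{\kappa'}.\tag{11}$$

### B. The MH line

For every $N\ge2$, the region $\kappa\le\kappa_0$, $J\ge1.11$ belongs to the M phase. Every $\kappa>\kappa_{IXY}$ belongs to the H phase once $J\ge1$ and $NJ$ is large, because $\kappa'\to\kappa$ and Eq. (9) is eventually satisfied. An MH transition therefore exists for all $N\ge2$ at large $J$. These statements are unconditional.

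To locate the line from both sides, we use two accepted properties of the three-dimensional Villain model. We do not prove them, and the theorems do not use them.

- (V1) It has a single transition, so that the IXY model is Coulombic for all $\kappa<\kappa_{IXY}$.
- (V2) Close to the transition, $\ln\ell(\kappa)\le C/(\kappa-\kappa_{IXY})$. Any power-law divergence of the correlation length suffices.

Under (V2), Eq. (9) holds for all $\kappa\ge\kappa_{IXY}+C/(NJ)$. Hence, for $J\ge1$ and large $NJ$, the transition coupling satisfies

$$0\le\kappa_c(N,J)-\kappa_{IXY}\le\frac C{NJ}.\tag{12}$$

The published data suggest that this order is optimal. At $J=1$, the estimates of Ref. [6] give $NJ(\kappa_c-\kappa_{IXY})=0.031,\ 0.027,\ 0.023,\ 0.022,\ 0.020$ for $N=1,2,4,10,25$.

### C. The large-$N$ phase diagram

Fix $J>W$. By part (ii) of the Proposition and Theorem 2, each $\kappa>\kappa_{IXY}$ lies in the H phase for large $N$. By Theorem 1 and (V1), each $\kappa<\kappa_{IXY}$ lies in the M phase for large $N$. The whole half-line $\kappa=\kappa_{IXY}$, $J>W$ is therefore an MH boundary at $N=\infty$, as argued heuristically in Ref. [6].

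## IV. Fluctuations of the scalar field

### A. Gaussian domination

For complex $z,w$ and real $s$, define

$$\mathsf K_s(z,w)={\rm sech}\,s\ \exp\Big\{-\frac\beta2\big[(1-\tanh s)|z|^2+(1+\tanh s)|w|^2\big]+\beta\,{\rm sech}\,s\ {\rm Re}\,\bar zw\Big\}.$$

The exponent is nonpositive, so $0<\mathsf K_s\le{\rm sech}\,s$. A Gaussian integration gives

$$\mathsf K_{u-u'}(z,w)=\frac{2\beta}\pi\int d^2\xi\ e^{u-\beta|z-e^u\xi|^2}\,e^{u'-\beta|w-e^{u'}\xi|^2}.\tag{13}$$

For real $u^a_x$, put $s^a_b=u^a_x-u^a_y$. Let $Z[u]$ be the partition function in which the scalar link weight is replaced by the gauge-invariant product $\prod_a\mathsf K_{s^a_b}(z^a_x,e^{iA_b}z^a_y)$. For $u=0$ this is the LAH model.

**Lemma 1.** $Z[u]\le Z[0]$.

*Proof.* First take $A_b$ modulo $2\pi n$, with the periodized Gaussian as plaquette weight. Our model is the limit $n\to\infty$ at fixed $L$.

Cut the torus by two opposite planes bisecting links, and gauge the bisected links to zero. The two halves are then coupled by positive-definite kernels: periodized Gaussians for the plaquettes, and Eq. (13) for the scalars. The Schwarz inequality gives $Z[u]^2\le Z[u^+]Z[u^-]$, where $u^\pm$ are the reflection-symmetric extensions of the two halves of $u$.

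Since $Z[u]\to0$ when any $s^a_b$ diverges, maximizers exist. Choose one with the fewest links having $s_b\ne0$. If it had such a link, a cut through that link would give two maximizers $u^\pm$, one of them with fewer such links. Thus a constant $u$ is a maximizer. ∎

With $q^a_x=|z^a_x|^2$ and $e^a_b={\rm Re}\,(e^{iA_b}\bar z^a_xz^a_y)$, the lemma reads

$$\Big\langle\exp\sum_{a,b}\Big[\frac\beta2(q^a_x-q^a_y)\tanh s^a_b-\beta(1-{\rm sech}\,s^a_b)\,e^a_b-\ln\cosh s^a_b\Big]\Big\rangle\le1.\tag{14}$$

### B. Proof of the Proposition

(i) Take $u^a=T_au$ with $\sum_aT_a^2=1$, and expand Eq. (14) to second order. At $h=0$ we have $\langle e^a_b\rangle\le1/N$, so $q_T=\sum_aT_aq^a$ satisfies

$$\langle(u,-\Delta q_T)^2\rangle\le4(1+2J)\beta^{-2}(u,-\Delta u).$$

By $SU(N)$ invariance this holds for each of $N^2-1$ orthonormal generators. Hence the Fourier transform of $\langle|\bar z_0\cdot z_x|^2\rangle$ is at most

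$$(1-N^{-2})\frac{1+2J}{J^2\hat p^2}\qquad(p\ne0).\tag{15}$$

Its value at $p=0$ is $V\langle{\rm tr}\bar P^2\rangle$, and its average over $p$ is one. This gives Eq. (10).

(ii) Here constants may depend on $J$ and $\kappa$, and $L\to\infty$ is taken before $N\to\infty$. Let $\mathcal L$ be minus the covariant Laplacian. We write the scalar weight as $e^{-NJ(z,\mathcal Lz)}$, with normalized measures on the spheres.

Restricting to $|A_b|\le1/N$ gives $Z\ge N^{-CV}Z_{O(2N)}$. For $J>W$, the spherical limit [19] states that

$$(NV)^{-1}\ln Z_{O(2N)}\to-1-\int_p\ln(J\hat p^2).$$

For a positive matrix $Y$ of bounded norm, restricting a Gaussian integral to the shells $1\le|z_x|\le1+1/N$ gives

$$\int dz\,e^{-N(z,Yz)}\le N^{CV}e^{-NV}(\det Y)^{-N}.$$

Take $Y=J\mathcal L+\mu-\epsilon\mathcal L(\mathcal L+\delta)^{-1}$, with $\mu,\delta>0$ and $0<\epsilon\le J\delta/2$. Then $Y\ge(J\mathcal L+\mu)[1-\epsilon J^{-1}(\mathcal L+\delta)^{-1}]$. Applying the diamagnetic inequality $|e^{-t\mathcal L}(x,y)|\le e^{t\Delta}(x,y)$ to each factor, we obtain, uniformly in $A$,

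$$V^{-1}\ln\det Y\ge\int_p\ln(J\hat p^2)-\frac{\epsilon W}J\Big(1+\frac\epsilon{J\delta}\Big)-o(1).$$

The remaining integral over $A$ is at most $C^V$. These estimates bound $\langle\exp[\epsilon N(z,\mathcal L(\mathcal L+\delta)^{-1}z)]\rangle$. Jensen's inequality, with $N\to\infty$ followed by $\mu\to0$ and $\epsilon\to0$, yields

$$V^{-1}\langle(z,\delta(\mathcal L+\delta)^{-1}z)\rangle\ge1-W/J-o(1).$$

The kernel here is bounded in modulus by the probability kernel $k_\delta=\delta(-\Delta+\delta)^{-1}$. The Schwarz inequality therefore gives

$$\sum_xk_\delta(x)\langle|\bar z_0\cdot z_x|^2\rangle\ge(1-W/J)^2-o(1).$$

By Eq. (15), nonzero momenta contribute at most $C\sqrt\delta$ to the left side. Letting $\delta\to0$ proves (ii). ∎

### C. Sites with a small condensate

From now on $\beta\ge2$, $q=q^1$ and $\bar q=V^{-1}\sum_xq_x$.

In Eq. (14), take only $u^1$ nonzero. Each of $|s-\tanh s|$, $1-{\rm sech}\,s$ and $\ln\cosh s$ is at most $s^2/2$. Hence $\langle e^{\beta(u,-\Delta q)/2}\rangle\le e^{\beta(u,-\Delta u)}$. Equivalently, for every site function $g$ and every $h$,

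$$\langle e^{(g,q-\bar q)}\rangle\le\exp\big[4\beta^{-1}(g,(-\Delta)^{-1}g)\big],\tag{16}$$

where the zero mode is omitted from $(-\Delta)^{-1}$.

Assume $\langle{\rm tr}\bar P^2\rangle\ge m$ at $h=0$. The largest eigenvalue of $\bar P$ is at least ${\rm tr}\bar P^2$, so it exceeds $3m/4$ with probability at least $m/4$. Its eigenvector is uniformly distributed. Thus $\bar q\ge2m/3$ with probability at least $(m/4)9^{-N}$.

Reweighting with $e^{hV\bar q}$, we find that the event $\Omega=\{\bar q>m/2\}$ satisfies

$$\mathbb P(\Omega^c)\le(4/m)\,9^Ne^{-mhV/6}.\tag{17}$$

Call a site *weak* if $q_x<m/4$. Call a set $I$ of sites *sparse* if $\sum_{y\in I}(1+|x-y|)^{-1}\le2$ for all $x\in I$. For such a set, $(1_I,(-\Delta)^{-1}1_I)\le C|I|$. Equation (16) with $g=-cm\beta1_I$ then gives

$$\mathbb P(\text{all sites of }I\text{ are weak};\ \Omega)\le e^{-cm^2\beta|I|}.\tag{18}$$

## V. Comparison with the IXY model

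### A. Inequalities for Gaussian sums

For a lattice $\Lambda\subset\mathbb R^n$ and a positive quadratic form $Q$, let

$$\psi(a)=\sum_{v\in\Lambda+a}e^{-Q(v)/2}\Big/\sum_{v\in\Lambda}e^{-Q(v)/2}.$$

We use three facts.

- (G1) $e^{-Q(a)/2}\le\psi(a)\le1$. The upper bound says that exponential moments of $v$ are bounded by those of the continuous Gaussian.
- (G2) $\psi(a)^2\psi(a')^2\le\psi(a+a')\psi(a-a')$.
- (G3) $\psi(a)$ and the covariance of $v\in\Lambda$ do not increase when $Q$ is increased or $\Lambda$ is replaced by a sublattice.

(G1) follows from the symmetry $v\to-v$ and Poisson summation. (G2) and (G3) are proved in Ref. [11]; see also Ref. [12]. All three extend to closed subgroups of $\mathbb R^n$ by Riemann sums.

### B. The LAH model as a mixture of Gaussian models

The function $e^{K(\cos\vartheta-1)}/2\pi$ is the unit-time transition density of planar Brownian motion $B_s$ from $\sqrt K$ to $\sqrt Ke^{i\vartheta}$. Given the radial path, the angle is Gaussian with variance $t=\int_0^1ds/|B_s|^2$. Hence [12,20]

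$$e^{K\cos\vartheta}=I_0(K)\int\nu_K(dt)\sum_{j\in\mathbb Z}e^{-tj^2/2+ij\vartheta},\tag{19}$$

where $\nu_K$ is the law of $t$ given $|B_1|=\sqrt K$.

Outside an event of probability $Ce^{-cK}$, we have $|\vartheta|\le\pi/3$ and the bridge stays within $\sqrt K/3$ of its chord. Then $|B_s|\ge\sqrt K/2$, so

$$\nu_K(t>4/K)\le Ce^{-cK}.\tag{20}$$

Write $z^a_x=r^a_xe^{i\phi^a_x}$. Apply Eq. (19) to each component and link, with $K^a_b=\beta r^a_xr^a_y$, and integrate over $\phi$ and $A$. At fixed $(r,t)$ this leaves a Gaussian sum $Z_t$ with

$$Q_t(j,k)=\sum_{a,b}t^a_b(j^a_b)^2+\|k\|^2/\kappa.\tag{21}$$

It runs over conserved integer currents $j^a$ with $k=\sum_aj^a\in\mathcal T$.

For $f\in\mathcal T+\mathbb Z^{\rm links}$, let $\Phi^a_t(f)$ be the ratio $\psi$ for the following coset: $d^\dagger(j^a+f)=0$, the other currents are conserved, and $k=f+\sum_{a'}j^{a'}\in\mathcal T$. Then

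$$\langle e^{i(f,A)}\rangle=\mathbb E\,\Phi^1_t(f)\quad(f\in\mathcal T),\qquad G=\sum_a\mathbb E\,[r^a_xr^a_y\Phi^a_t(E)].\tag{22}$$

Under $\mathbb E$, the moduli $r$ have their LAH distribution. Given $r$, the law of $t$ is proportional to $Z_t\prod\nu_{K^a_b}(dt^a_b)$.

### C. Upper and lower bounds

For a set $D$ of links, the *diluted IXY model* has the Maxwell weight, with $A_b\in\mathbb R$ on $D$ and $A_b\in2\pi\mathbb Z$ elsewhere. By Poisson summation,

$$\varphi_{D,\kappa}(f)\equiv\langle e^{i(f,A)}\rangle_D\ \propto\sum_{j|_D=0,\ j+f\in\mathcal T}e^{-\|j+f\|^2/2\kappa},\tag{23}$$

where $j$ is an integer link field.

**Lemma 2.** Let $\tau=16/(m\beta)$ and $D=\{b:t^1_b>\tau\}$. Then

$$\Phi^a_t(f)\le\varphi_{\emptyset,\kappa}(f),\qquad\Phi^1_t(f)\ge e^{-\tau|f|^2}\varphi_{D,\kappa'}(f).\tag{24}$$

*Proof.* Lower all $t^a_b$ to a common value $\epsilon$, which increases $\Phi$ by (G3). At fixed $k$, consider the sum over the relative currents, normalized by its unshifted value. It is at most one and tends to one as $\epsilon\to0$. This gives the upper bound.

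For the lower bound, send $t^a\to\infty$ for $a\ne1$, send $t^1_b\to\infty$ on $D$, and raise the other $t^1_b$ to $\tau$. One current $j$ remains, and it vanishes on $D$. By Eq. (2), and since $1/\kappa'=1/\kappa+24\tau$,

$$\tau|j|^2+\|k\|^2/\kappa\le2\tau|k-j|^2+\|k\|^2/\kappa'.$$

Apply (G3) once more, noting that $k-j=f$ on the coset and $k-j=0$ on the lattice. ∎

Since $\sum_ar^a_xr^a_y\le1$, the upper bound gives the inequality for $G$ in Eq. (7). Expanding to second order in $f\in\mathcal T$ gives the one for $S$. The same expansion of the lower bound gives

$$S(f)\le2\tau|f|^2+\mathbb E\langle(f,A)^2\rangle_D.\tag{25}$$

From now on the diluted model has coupling $\kappa'$.

### D. The defects are rare

The sum $Z_t$ decreases in each $t^a_b$. Hence, given all other variables, $t^1_b$ is stochastically smaller than under $\nu_{K^1_b}$. If neither end of $b$ is weak, then $K^1_b\ge m\beta/4$. By Eq. (20), such a link lies in $D$ with conditional probability at most $Ce^{-cm\beta}$.

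Consider $k$ disjoint links such that every choice of one endpoint per link is sparse. Summing over which links have a weak end, and using Eq. (18), we obtain

$$\mathbb P(\text{all }k\text{ links lie in }D;\ \Omega)\le(Ce^{-cm^2\beta})^k.\tag{26}$$

*Proof of Theorem 3.* By Eqs. (17), (18) and (26), outside an event of probability $CL^3e^{-c\beta}$ no site is weak and $D$ is empty. The bound on $G$ follows from Eqs. (22) and (24). The bound on $S$ follows from Eq. (25), using $\langle(f,A)^2\rangle_D\le\|f\|^2/\kappa'$ from (G1) on the exceptional event. ∎

## VI. Flux loops and the Higgs phase

### A. Loop representation

Fix $D$. The flux $F=dA$ is a conserved current on the dual lattice. Call a dual edge *bad* if its plaquette contains a link of $D$, and call its two endpoints bad as well. On the remaining, good, edges $F\in2\pi\mathbb Z$.

We also allow conditioning on $F=0$ on a set $\mathcal B$ of good edges. In all cases $F$ is Gaussian on a closed subgroup $\Lambda$. By (G1), $\langle e^{sF_e}\rangle\le e^{s^2/2\kappa'}$. In particular $\mathbb P(F_e=2\pi k)\le\varrho^{k^2}$, where $\varrho=e^{-2\pi^2\kappa'}$.

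Jacobi's triple product gives

$$\mathcal V(\theta)=\prod_{k\ge1}(1-\varrho^{2k})(1+2\varrho^{2k-1}\cos\theta+\varrho^{4k-2})=\sum_{n\ge0}w_n(2\cos\theta)^n,\tag{27}$$

with $w_n\ge0$. We may therefore represent the flux on a good edge by $n_e$ labeled, oriented strands of flux $2\pi$, with weight $w_{n_e}$. Edges in $\mathcal B$ carry no strands.

The bound on $\mathbb P(F_e=2\pi k)$ implies $\mathbb P(n_e=n)\le2^nw_n$, and the series (27) is entire in $\cos\theta$. Let $N_e=2\pi n_e$ on good edges and $N_e=|F_e|$ on bad ones. All moments of $N_e$ are then bounded uniformly in $D$, $\mathcal B$ and $\kappa'>\kappa_{IXY}$.

At each good site, pair the incoming and outgoing strands uniformly at random. At each bad site, join all incident strands and bad edges. We call the resulting connected objects *clusters*. Each cluster $\mathcal C$ carries a conserved flux $F_{\mathcal C}$.

Let $R(u)$ be the largest distance from $u$ reached by a cluster through $u$, with $R(u)=0$ if there is none. We write $B(\zeta,R)$ for the cube of center $\zeta$ and radius $R$.

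**Lemma 3.** Take $k$ disjoint cubes $B(\zeta_i,2\ell)$ without bad sites. The probability that each contains a chain of paired strands from distance $\ell$ to distance $2\ell$ from its center is at most $[C\ell^6M_\ell(\kappa')]^k$.

*Proof.* Fix the endpoints $u_i,v_i$ of the chains, at a cost $(C\ell^6)^k$, and sum out the pairings at these sites. Let $p_i\ge1$ be the number of chains inside the $i$th cube that join $u_i$ to $v_i$.

Fix everything except the orientations of these chains. The weight does not depend on the orientations, and flux conservation fixes the number $j_i$ that leave $u_i$. Changing $j_i$ by $\pm1$ shifts $F$ by $\pm4\pi\gamma_i$ modulo $\Lambda$, where $\gamma_i$ is a path in the cube from $u_i$ to $v_i$ avoiding $\mathcal B$. For $p\ge1$,

$$\binom pj\le\binom p{j+1}+\binom p{j-1}.$$

The probability is therefore at most $\sum_\pm\psi(\sum_i\pm4\pi\gamma_i)$, a sum of $2^k$ terms.

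Now enlarge $\Lambda$, retaining only conservation at the interior sites of the cubes $B(u_i,\ell)$ and integrality on the edges at those sites. By (G3) this increases $\psi$. The ratio then factorizes into $k$ copies of the Villain expectation $M^{(2)}_\ell=\langle\cos2\theta_0\rangle$.

It remains to show that $M^{(2)}_\ell\le M_\ell$. Rotate the boundary angle to $\alpha\in(0,\pi)$. By Eq. (27), $\mathcal V$ increases with $\cos\theta$. Given all $\cos\theta_u$, the signs of $\sin\theta_u$ thus form an Ising ferromagnet with positive boundary spins, whose magnetization is nonnegative. Hence $\langle\sin2\theta_0\rangle\le2\langle\sin\theta_0\rangle$, that is, $M^{(2)}_\ell\sin2\alpha\le2M_\ell\sin\alpha$. Let $\alpha\to0$. ∎

### B. The size of the clusters

We now average over $D$ as well, and set $\ell=\ell(\kappa')$.

**Lemma 4.** Under condition (9), for $R\le L/4$,

$$\mathbb P(R(u)\ge R;\ \Omega)\le C\exp[-c(R/\ell)^{0.3}].\tag{28}$$

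*Proof.* Put $R_n=10^n\ell$. Say that a path *crosses* $(\zeta,n)$ if it joins $B(\zeta,R_n)$ to the boundary of $B(\zeta,2R_n)$.

For $n\ge1$, such a path also crosses some $(\zeta',n-1)$ and $(\zeta'',n-1)$. Here $\zeta'$ and $\zeta''$ lie on the grid of spacing $R_{n-1}$, at distances $R_n$ and $2R_n$ from $\zeta$. There are at most $41^6$ choices for the pair.

Suppose $R(u)\ge4R_n$, with $4R_n\le L/4$. Iterating from $(u,n)$, we obtain a binary tree with $2^n$ leaves, each crossed at level zero by a path in one cluster. There are at most $(41^6)^{2^n}$ trees.

Choose one point within distance $3\ell$ of each leaf. If two branches separate at level $k$, their points are at least $R_k/3$ apart. Each point has $2^{k-1}$ such partners, so the chosen points form a sparse set.

Each leaf cube either contains a bad site, and hence has a link of $D$ nearby, or is crossed as in Lemma 3. Apply Lemma 3 at fixed $D$, and then Eq. (26). This gives

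$$\mathbb P(R(u)\ge4R_n;\ \Omega)\le\big[41^6C\,(\ell^6M_\ell+\ell^3e^{-cm^2\beta})\big]^{2^n}.$$

The bracket is at most $1/2$ if $\epsilon_0$ in Eq. (6) is small and the constant in Eq. (9) is large. The claim follows because $\log_{10}2>0.3$. ∎

### C. Gauge correlations

We use an elementary fact. A conserved current $F'$ supported in a cube equals $dA'$, with $A'$ supported in the cube and $|A'_b|\le\sum_e|F'_e|$. The field $A'$ can be chosen integer if $F'$ is. It is unique up to $d\chi$, with $\chi$ supported in the cube.

Suppose all $R(u)\le L/4$. Assign to each cluster one of its sites $u$ and the cube $B(u,R(u))$. Write $A=A^D+2\pi n$, with $A^D$ supported on $D$ and $n$ integer.

The four plaquettes around a link of $D$ belong to one cluster, so $A^D=\sum_{\mathcal C}A^D_{\mathcal C}$. The current $F_{\mathcal C}-dA^D_{\mathcal C}$ is conserved and takes values in $2\pi\mathbb Z$, so it equals $2\pi dn_{\mathcal C}$ with $n_{\mathcal C}$ integer. Therefore

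$$A=\sum_{\mathcal C}A_{\mathcal C}\pmod{\mathcal N},\qquad A_{\mathcal C}=A^D_{\mathcal C}+2\pi n_{\mathcal C},\qquad dA_{\mathcal C}=F_{\mathcal C}.$$

Reversing the strands of one cluster and the sign of $A_{\mathcal C}$ preserves the measure. If $d^\dagger f$ vanishes in all the cubes, $X_{\mathcal C}=(f,A_{\mathcal C})$ depends only on $F_{\mathcal C}$. These variables then have independent symmetric signs, and

$$\sum_{\mathcal C}X_{\mathcal C}^2\le\sum_u\Big(\sum_{b\in B(u,R(u))}|f_b|\Big)^2\Big(\sum_{e\in B(u,R(u))}N_e\Big)^2.$$

Restrict the expectation to $\Omega$ and to the events just described. The Schwarz inequality, the moment bounds on $N_e$, and Lemma 4 give

$$\mathbb E\sum_{\mathcal C}X^2_{\mathcal C}\le C|f|^2\sum_{1\le R\le L/4}R^{12}\sup_u\mathbb P(R(u)\ge R;\Omega)^{1/2}\le C\ell^{13}|f|^2.\tag{29}$$

Only links that can belong to one of the cubes need to be counted in $|f|^2$.

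For $f\in\mathcal T$ we have $(f,A)=\sum_{\mathcal C}X_{\mathcal C}$. By Eqs. (17) and (28), the excluded events have probability smaller than any power of $1/L$ at fixed $h>0$. Their contribution is negligible, since (G1) gives $\langle(f,A)^4\rangle_D\le CL^4|f|^4$. For large $L$, Eq. (25) thus yields

$$S(f)\le C\ell^{13}|f|^2.\tag{30}$$

This is the first half of Theorem 2.

### D. Nonlocal charged correlations

The field $E$ is not small near $x$ and $y$, so we first remove the flux there. Let $R_*=C_*\ell^{13}$, with $C_*$ a large numerical constant. Let $\mathcal B$ consist of the dual edges with an endpoint closer than $R_*$ to $\{x,y\}$.

Let $\Omega'$ be the part of $\Omega$ on which $x$ and $y$ are not weak and $\mathcal B$ contains no bad edge. Then $\mathbb P(\Omega\setminus\Omega')\le CR_*^3e^{-cm^2\beta}$, which is small by Eq. (9).

On $\Omega'$, write $\varphi=\varphi_{D,\kappa'}$, and let $\varphi^{\mathcal B}$ be the same expectation conditioned on $F|_{\mathcal B}=0$. In the conditioned model, clusters contain only sites $u$ at distance $d_u\ge R_*$ from $\{x,y\}$.

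By Lemma 4, outside an event of small probability, $R(u)\le d_u/2$ for all $u$. The cubes then stay at distance at least $R_*/2$ from the charges. By Eq. (4), the links they contain contribute at most $C/R_*$ to $|E|^2$. Moreover, $(E,A)=\sum_{\mathcal C}X_{\mathcal C}$ modulo $2\pi$. Using $\cos X\ge1-X^2/2$ and Eq. (29), we obtain for large $L$

$$\mathbb E[\varphi^{\mathcal B}(E);\Omega']\ge1/2.\tag{31}$$

To remove the conditioning, write its indicator as $\int d\alpha\,e^{i(\alpha,F)}$, with $\alpha\in[-\frac12,\frac12]^{\mathcal B}$. Setting $g=d^\dagger\alpha$, we have

$$\varphi^{\mathcal B}(E)=\int d\alpha\,\varphi(E+g)\Big/\int d\alpha\,\varphi(g).$$

Since $\|g\|^2\le|\mathcal B|/4$, (G1) gives $\varphi(g)\ge\lambda\equiv e^{-|\mathcal B|/8\kappa'}$. Hence $\varphi(E+g)\ge\lambda\varphi^{\mathcal B}(E)$ for some $\alpha$. By (G2) and (G1),

$$\varphi(E)\ge\varphi(E+g)^2\varphi(g)^2\ge\lambda^4\varphi^{\mathcal B}(E)^2.$$

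All terms in Eq. (22) are nonnegative, so we may keep only $a=1$ and the event $\Omega'$. Equations (24) and (31), with the Schwarz inequality, give

$$G(x,y)\ge\frac m{16}\,\lambda^4e^{-\tau|E|^2}.\tag{32}$$

The right side is bounded below uniformly in $x$, $y$, $L$ and $h$. This completes the proof of Theorem 2. ∎

### E. Small values of $\kappa$

It remains to prove the last statement of Theorem 1. Results of this type are known for $N=1$ [8,9].

In Eq. (23) with $D=\emptyset$, replace $\|\cdot\|^2/\kappa$ by the smaller form $|\cdot|^2/12\kappa$. The currents $j$ then become the fluxes $F/2\pi$ of an IXY model on the dual lattice, with coupling $\tilde\kappa=1/(48\pi^2\kappa)$.

Since $E\perp\mathcal T$, we have $|j+E|^2=|j|^2-|E|^2$ on the coset. By (G3), and the enlargement used in Lemma 3,

$$G^{IXY}_\kappa(x,y)\le e^{|E|^2/24\kappa}M_{|x-y|-1}(\tilde\kappa).$$

This decays exponentially for small $\kappa$.

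Expanding Eq. (23) to second order gives

$$S^{IXY}_\kappa(f)=\frac{\|f\|^2}\kappa-\frac{\langle(j,g)^2\rangle}{\kappa^2},\qquad g=(-\Delta)^{-1}f.$$

By (G3), the variance is bounded by its value in the model with coupling $\tilde\kappa$. In that model,

$$\mathbb P(R(u)\ge1)\le6[\mathcal V(0)-w_0]\le Ce^{-c/\kappa}.$$

Combining this with Lemma 4 in Eq. (29), we find for large $L$

$$\langle(j,g)^2\rangle\le Ce^{-c/\kappa}|dg|^2=Ce^{-c/\kappa}\|f\|^2.$$

Thus $S^{IXY}_\kappa(f)\ge\|f\|^2/2\kappa$ for small $\kappa$. ∎

## VII. Critical behavior

This section assumes the standard finite-size scaling of the XY model, with $\nu\approx0.6717$.

### A. Finite-size scaling

Theorems 1 and 3 confine the LAH correlations between those of two IXY models. Their scaling variables $(\kappa-\kappa_{IXY})L^{1/\nu}$ differ by $O(L^{1/\nu}/NJ)$.

Consider any limit with $J\ge1$, $L\to\infty$ and $L^{1/\nu}/NJ\to0$, with $h$ as in Theorem 3. The rescaled gauge susceptibility $\chi_A/L$ then converges to the IXY scaling function. The susceptibility $\chi_z=\sum_yG(x,y)$ stays within constant factors of its IXY value.

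Hence $\nu$, $\eta_A$ and $\eta_z$ take their IXY values in this regime, for every $N$. This includes $N\to\infty$ at fixed $J\ge1$, where the scalar field is not frozen.

### B. The exponent $\eta_z$

Write $\gamma^T=d^\dagger k$. In the IXY model, $e^{i(E,A)}=e^{-i(k,F)}$. Under the standard duality [15], this couples the XY current to a background gauge field of strength $2\pi(\gamma-E)$, up to sign. That is the field of a unit monopole-antimonopole pair with Dirac string $\gamma$.

Thus $\eta_z=2\Delta_1-1$, where $\Delta_1$ is the dimension of the unit background monopole at the $O(2)$ fixed point [21]. Karthik [22] estimated $\Delta_1=0.13(2)$ in the pure XY model, from a fit that includes scaling corrections. This gives $\eta_z=-0.74(4)$, in agreement with the independent LAH estimate of Ref. [6].

## VIII. Conclusions

We have proved that the three-dimensional noncompact LAH model has both a molecular and a Higgs phase for every $N\ge2$. The model is Coulombic wherever the IXY model is. For $J\ge1$ and large $NJ$, its Higgs phase extends arbitrarily close to the IXY critical point.

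With the accepted properties of the Villain model, this places the MH line within $O(1/NJ)$ of $\kappa_{IXY}$, and makes it straight at $N=\infty$ for all $J>W$. No assumption on the decoupling of the Goldstone bosons is needed.

Our bounds do not resolve a window of width $O(1/NJ)$ around the transition. At fixed finite $N$ and $J$, the continuity of the transition and its asymptotic exponents therefore still rest on simulations [6] and renormalization-group arguments.

## References

[1] B. I. Halperin, T. C. Lubensky, and S.-k. Ma, Phys. Rev. Lett. 32, 292 (1974).

[2] C. Dasgupta and B. I. Halperin, Phys. Rev. Lett. 47, 1556 (1981).

[3] T. Senthil, L. Balents, S. Sachdev, A. Vishwanath, and M. P. A. Fisher, Phys. Rev. B 70, 144407 (2004).

[4] O. I. Motrunich and A. Vishwanath, arXiv:0805.1494.

[5] C. Bonati, A. Pelissetto, and E. Vicari, arXiv:2010.06311.

[6] C. Bonati, A. Pelissetto, and E. Vicari, arXiv:2308.00101.

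[7] C. Bonati, A. Pelissetto, and E. Vicari, arXiv:2410.05823.

[8] T. Kennedy and C. King, Commun. Math. Phys. 104, 327 (1986).

[9] C. Borgs and F. Nill, Commun. Math. Phys. 104, 349 (1986); J. Stat. Phys. 47, 877 (1987).

[10] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. 50, 79 (1976).

[11] O. Regev and N. Stephens-Davidowitz, arXiv:1502.04796.

[12] M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498.

[13] D. van Engelenburg and M. Lis, Commun. Math. Phys. 399, 85 (2023).

[14] B. Ráth, arXiv:1407.8460.

[15] M. E. Peskin, Ann. Phys. 113, 122 (1978).

[16] L. D'Alimonte and P. Lammers, arXiv:2603.28734.

[17] J. Fröhlich and T. Spencer, Commun. Math. Phys. 83, 411 (1982).

[18] T. Neuhaus, A. Rajantie, and K. Rummukainen, Phys. Rev. B 67, 014525 (2003).

[19] M. Kac and C. J. Thompson, Phys. Norv. 5, 163 (1971); M. V. Shcherbina, Theor. Math. Phys. 77, 1323 (1988).

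[20] P. Hartman and G. S. Watson, Ann. Probab. 2, 593 (1974); M. Yor, Z. Wahrsch. Verw. Gebiete 53, 71 (1980).

[21] S. S. Pufu and S. Sachdev, arXiv:1303.3006.

[22] N. Karthik, arXiv:1808.08970.
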